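\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}
\title{Screening a wave background, shot noise, and Newtonian quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodies which absorb an isotropic background of scalar quanta are considered, with diffraction and multiple scattering kept to all orders. It is shown that the screening force obeys Newton's law for any spectrum, with an explicit error bound independent of the wavelength. For instantaneous independent collisions, the $N$-body density matrix converges in trace norm to the unitary evolution with Newton's potential when the wavelength grows at fixed $G$. Pure absorption can thus produce coherent, entangling gravity with arbitrarily small noise. Conversely, short wavelengths cause a momentum diffusion which is bounded below in terms of the surface gravity of any spherical star, whatever its optical depth. In this class of models, LISA Pathfinder and PSR J0952$-$0607 exclude every background whose wavelengths all lie below $500$ km. The earlier estimate of the Hubble constant from screening of a $2.7$ K graviton background does not survive.
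\end{abstract}

\section{Introduction}

Ivanov \cite{iv} obtained Newton's law from the screening of a thermal background of paired gravitons, and connected $G$ with the Hubble constant; see also \cite{iv2}. His calculation gives a mean force at large distances. It treats the quanta as rays and needs a postulated probability for a quantum to hit a body. The mechanism is that of Le Sage \cite{hist}, known in astrophysics as mock gravity \cite{spitzer}. The traditional objections to it are drag, aberration, heating and shielding \cite{hist,feyn}. The traditional answers are very fast quanta, a hidden sink for their energy, and nearly transparent matter.

In this paper, those answers are granted and screening is treated as a problem of quantum scattering. Three results follow. The first is Newton's law for sources of any shape and for any spectrum, with the error bound (\ref{res1}); no probability of hitting has to be postulated. The second and main one is the bound (\ref{res2}): at long wavelengths, screening reproduces the entire Newtonian quantum evolution of $N$ bodies. The third is the noise bound (\ref{res3}), which shows that long wavelengths are also necessary.

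The closest earlier result is due to Luis-Hita et al.\ \cite{lh}. They found that two identical absorbing dipoles in random light attract as $1/r^2$ in both the near and the far zone, when their polarizability is imaginary and scattering is weak. The observation that a shadow force persists below the wavelength is theirs. Their treatment is classical and concerns the mean force. Dispersive couplings to a background also give $1/r$ potentials, but only in the near zone \cite{disp}.

On the quantum side, any non-entangling model of Newtonian gravity must produce a minimal noise \cite{ktm,fab}. The non-local entropic model of \cite{carney} does entangle \cite{fab}, but the distance between the bodies is put into its couplings by hand. For optical binding of co-trapped particles in free space, entanglement was found to be impossible \cite{rud}. Here the only coupling is local absorption. To my knowledge, neither a unitary Newtonian limit of screening nor the bound (\ref{res3}) has been obtained before.

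\section{Screening a wave background}

Let $N$ bodies of fixed orientation have positions $X=(x_1,\dots,x_N)$ and total mass $M$. Their mass density is $\rho_X(y)=\sum_j\rho_j(y-x_j)$, where each $\rho_j\ge0$ is bounded and has compact support.

A component of the background has a wave number $k$, an absorption cross-section $\kappa$ per unit mass, and a flux $d\Phi$ (number density times speed). Any mixture of components is allowed for which the integrals over $d\Phi$ below converge. The direction of incidence $n$ is uniformly distributed, and a bar denotes the average over it. The interaction is purely absorptive:
\begin{equation}\label{wave}
(\nabla^2+k^2+ik\kappa\rho_X)\psi_X=0,\qquad
\psi_X\simeq e^{ikn\cdot y}+f_X(n',n)\frac{e^{ik|y|}}{|y|},
\end{equation}
where $n'=y/|y|$. In the ray limit the intensity decays at the rate $\kappa\rho_X$ per unit length.

An absorbed quantum leaves an internal record at the material point $\xi$ of body $j$ where it was absorbed. Its energy is assumed to have no further effect. The amplitude of this event is
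\begin{equation}
a_X=E\psi_X,\qquad (E\psi)(j,\xi)\equiv\sqrt{\kappa\rho_j(\xi)}\,\psi(x_j+\xi).
\end{equation}
We write $(\cdot,\cdot)$ for the $L^2$ product in $(j,\xi)$ or in $n'$, antilinear in the first argument. Then $E^\dagger E=\kappa\rho_X$, and $\sigma=\|a_X\|^2$ is the absorption cross-section.

Let the quanta arrive independently, and let them be so fast that the bodies do not move during a collision. Each collision multiplies the density matrix $\varrho(X,X')$ of the bodies by the overlap of the final states of the quantum for $X$ and $X'$. This gives the standard equation of collisional decoherence \cite{coll}, here with an absorption channel:
\begin{equation}\label{master}
\dot\varrho(X,X')=-\frac i\hbar[H_0,\varrho](X,X')-\Lambda(X,X')\varrho(X,X'),
\end{equation}
\begin{equation}\label{Lam}
\Lambda=\int d\Phi\;\overline{\frac{2\pi}{ik}\big[f_X(n,n)-f_{X'}^*(n,n)\big]-(f_{X'},f_X)-(a_{X'},a_X)} .
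\end{equation}
The Hamiltonian $H_0$ contains no gravity. Equations (\ref{wave})--(\ref{Lam}) define the model.

To solve (\ref{wave}), let $K$ be the operator with kernel $e^{ikr}/4\pi r$, where $r=|y-z|$. Put $B=kEKE^\dagger$ and $\phi_n=Ee^{ikn\cdot y}$. The integral form of (\ref{wave}) gives
\begin{equation}\label{LS}
a_X=\phi_n+iBa_X,\qquad f_X(n',n)=\frac{ik}{4\pi}(\phi_{n'},a_X).
\end{equation}
The kernel $\im K=(k/4\pi)\,\overline{e^{ikn\cdot(y-z)}}$ is positive semidefinite. Hence the Hermitian part of $1-iB$ is at least $1$, and at any optical depth
\begin{equation}\label{contr}
Q\equiv(1-iB)^{-1},\qquad \|Q\|\le1,\qquad \|a_X\|^2\le\|\phi_n\|^2=\kappa M .
\end{equation}

Let us find the force. Write $\psi=\psi_X$ and $\psi'=\psi_{X'}$. By Green's identity for $\psi'^*$ and $\psi$ in a large ball, the terms of (\ref{Lam}) containing $f$ add up to $\frac\kappa2\int(\rho_X+\rho_{X'})\psi'^*\psi\,dy$. With $y=x_j+\xi$ and $y'=x_j'+\xi$, we get
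\begin{equation}\label{Lam2}
\Lambda=\int\kappa\,d\Phi\sum_j\int\rho_j(\xi)\,d\xi\;
\overline{\tfrac12\psi'^*(y)\psi(y)+\tfrac12\psi'^*(y')\psi(y')-\psi'^*(y')\psi(y)} .
\end{equation}
The integrand vanishes at $X'=X$; this is the optical theorem. It then follows from (\ref{master}) that the force on body $j$ is $F_j=i\hbar\nabla_{x_j}\Lambda|_{X'=X}$. In this derivative, the dependence of the function $\psi_X$ on $X$ cancels among the three terms of (\ref{Lam2}). The dependence on $y$ leaves $\frac12\nabla|\psi|^2-\psi^*\nabla\psi=-i\im\psi^*\nabla\psi$. So, exactly,
\begin{equation}\label{force}
F_j=\int\rho_j(y-x_j)\,g(y)\,dy,\qquad g\equiv\hbar\int\kappa\,d\Phi\;\overline{\im\psi^*\nabla\psi}.
\end{equation}
A transparent test body, meaning the limit of small $\kappa\rho_j$, falls in the field $g$ of the other bodies.

Equation (\ref{wave}) implies $\nabla\cdot\im\psi^*\nabla\psi=-k\kappa\rho_X|\psi|^2$, which is a Gauss law for $g$. Outside a spherical body, at distance $r$ from its centre, the field is therefore directed inwards and equals
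\begin{equation}\label{sphere}
|g|=\frac\mu{r^2},\qquad \mu=\int d\mu,\qquad d\mu=\frac{\hbar k\kappa\sigma}{4\pi}\,d\Phi .
\end{equation}
This is exact at all distances, wavelengths and optical depths.

\section{Computation of Newton's constant}

For a transparent sphere $\sigma=\kappa M$, and (\ref{sphere}) gives $\mu=GM$ with
\begin{equation}\label{G}
G=\int dG,\qquad dG=\frac{\hbar k\kappa^2}{4\pi}\,d\Phi .
\end{equation}
This is the value familiar from ray theory. By (\ref{contr}), every sphere has $\mu\le GM$. Below, $\langle\cdot\rangle$ is the average with weight $dG/G$.

Consider now a source of any shape, with density $\rho$. Let $\Gamma(z,y)=\Gamma(y,z)$ be the outgoing Green function of (\ref{wave}) with right side $-\delta(z-y)$. By reciprocity, at large $|z|$ it behaves as $\psi(y)e^{ik|z|}/4\pi|z|$, with $n=-z/|z|$. As in (\ref{LS}), we have $E\Gamma(\cdot,y)=Qv_y$, where $v_y=EK(\cdot,y)$. Green's identity for $\Gamma^*(\cdot,y)$ and $\Gamma(\cdot,y')$ gives
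\begin{equation}
\overline{\psi^*(y)\psi(y')}=\frac{4\pi}k\im\Gamma(y,y')-4\pi(Qv_y,Qv_{y'}),
\end{equation}
which is a form of Kirchhoff's law \cite{kirch}. The first term on the right is real and carries no current. Hence, outside the source,
\begin{equation}\label{gexact}
g(y)=-4\pi\hbar\int\kappa\,d\Phi\;\im(Qv_y,Q\nabla_yv_y).
\end{equation}
We have $\im K^*\nabla_yK=k(y-z)/16\pi^2r^3$ for all $kr$. Replacing $Q$ by $1$ in (\ref{gexact}) thus gives exactly Newton's field
\[
g_N(y)=-G\int\rho(z)\frac{y-z}{|y-z|^3}\,dz .
\]

It remains to bound the difference. Let the source have diameter $L$, let $y$ be at distance $d>0$ from it, and put $\tau=\kappa\rho_{\max}L$. From $Q-1=iBQ$ and (\ref{contr}) we get $\|Q^\dagger Q-1\|\le2\|B\|$. The derivative of $v_y$ in any direction has norm at most $(k+1/d)\|v_y\|$, and $\|v_y\|^2=\kappa\int\rho\,dz/16\pi^2r^2$. So a component contributes to $|g-g_N|$ at most
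\[
2\|B\|\Big(1+\frac1{kd}\Big)\,dG\int\frac{\rho(z)\,dz}{|y-z|^2}.
\]
The operator $B$ is unchanged if $K$ is cut off at $r=L$, a device used in \cite{vain}. The cut-off kernel has the Fourier transform
\[
\frac1p\int_0^Le^{ikr}\sin pr\,dr=\frac1{ik}\Big(e^{ikL}\frac{\sin pL}p-\int_0^Le^{ikr}\cos pr\,dr\Big).
\]
In modulus, the left side is at most $L^2/2$ and the right side is at most $2L/k$. Therefore $\|B\|\le\tau\min(2,kL/2)$, and we obtain the first result:
\begin{equation}\label{res1}
\boxed{\;|g(y)-g_N(y)|\le\Big(4+\frac Ld\Big)\langle\tau\rangle\,G\int\frac{\rho(z)\,dz}{|y-z|^2}.\;}
\end{equation}
No relation between the distance and the wavelength is required.

Let us apply (\ref{G}) to the assumptions of \cite{iv}. There $\kappa=Dc^2\epsilon$ for a quantum of energy $\epsilon$, and $\hbar k\,d\Phi$ is an element of energy density. The Hubble constant is taken to be $H=Dc\,w\epsilon_1/8\pi$. Here $w$ is the Planck energy density, and $\epsilon_s$ is the energy-weighted mean of $\epsilon^s$. The pairs have $1/8$ of the Planck spectrum, and their fragments cancel half of the attraction. Then
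\begin{equation}
G=\frac1{16}\cdot\frac{D^2c^4w\epsilon_2}{4\pi}=\frac{\pi c^2H^2}w\cdot\frac{\epsilon_2}{\epsilon_1^2},\qquad
\frac{\epsilon_2}{\epsilon_1^2}=\frac{5\zeta(4)\zeta(6)}{4\zeta(5)^2}=1.28 .
\end{equation}
The scaling $G\propto H^2/T^4$ survives. But at $2.7$ K we have $w=4.0\cdot10^{-14}$ J/m$^3$, which gives $H=2.7\cdot10^{-21}$ s$^{-1}$. The value in \cite{iv} is about $800$ times larger, almost entirely because of the postulated probability factors. Moreover, matter would be opaque in either case. This background brings the Earth a total momentum flux of only $\pi R_\oplus^2w\approx5$ N, whereas the Sun pulls it with $3.5\cdot10^{22}$ N.

\section{Why and when screening is a potential}

A correct mean force does not ensure correct quantum dynamics, because every absorption is irreversible. We now compare the solution $\varrho(t)$ of (\ref{master}) with the state $\varrho_N(t)$ which evolves from the same initial state under the Hamiltonian $H_0+V_N$, where
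\[
V_N(X)=-\frac G2\iint\frac{\rho_X(y)\rho_X(z)}{|y-z|}\,dy\,dz .
\]
Let $H_0$ be any self-adjoint Hamiltonian whose walls keep all matter in the ball $|y|\le R$. Choose $U$ such that $\int\rho_X(z)\,dz/|y-z|\le U$ for all $y$ and all allowed $X$. Taking $y=0$ shows that $M\le RU$. Introduce a length and a rate,
\begin{equation}\label{bnu}
b=\frac{\kappa U}{4\pi},\qquad d\nu=\frac{MU}\hbar\,dG,\qquad\text{so that}\quad\kappa M\,d\Phi=\frac{d\nu}{kb}.
\end{equation}
We have $\|B\|=k\kappa\|\sqrt{\rho_X}K\sqrt{\rho_X}\|$, and the Schur test with weight $\sqrt{\rho_X}$ gives $\|B\|\le kb$.

The absorption rate diverges when $k\to0$ at fixed $G$ and $\kappa$. However, the leading part of the amplitude is $\phi_0\equiv E1=\sqrt{\kappa\rho_j(\xi)}$, which does not depend on $X$. It can be removed by the usual freedom to shift a Lindblad operator by a constant \cite{bp}. Put $\delta_X=a_X-\phi_0$. For any vector function $u_X$, write
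\[
\{u\}=\tfrac12\|u_X\|^2+\tfrac12\|u_{X'}\|^2-(u_{X'},u_X).
\]
Direct expansion gives $\{a\}=\{\delta\}-i\im(\phi_0,a_X)+i\im(\phi_0,a_{X'})$. The optical theorem and (\ref{LS}) give
\[
\frac{4\pi}k\im f_X(n,n)=\|f_X\|^2+\|a_X\|^2,\qquad
\frac{2\pi}k\re f_X(n,n)=-\tfrac12\im(\phi_n,a_X).
\]
Inserting these relations in (\ref{Lam}), we get the exact decomposition
\begin{equation}\label{split}
\Lambda=\frac i\hbar\big[V(X)-V(X')\big]+\int d\Phi\;\overline{\{f\}+\{\delta\}},
\end{equation}
\begin{equation}\label{V}
V(X)=-\hbar\int d\Phi\;\overline{\im\big(\phi_0-\tfrac12\phi_n,\,a_X\big)} .
\end{equation}

Consider first the dissipative term of (\ref{split}). It has Lindblad form, so its norm as a map on trace-class operators is at most $2\sup_X\int d\Phi\,\overline{\|f_X\|^2+\|\delta_X\|^2}$. From $\delta_X=\phi_n-\phi_0+iBa_X$ we have $\|\delta_X\|\le\sqrt{\kappa M}\,k(R+b)$. From (\ref{LS}) and (\ref{contr}) we have $|f_X|\le k\kappa M/4\pi$. By (\ref{bnu}),
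\begin{equation}\label{diss}
\|\delta_X\|^2d\Phi\le\frac{k(R+b)^2}b\,d\nu,\qquad
\|f_X\|^2d\Phi\le\frac{kM}U\,d\nu\le kR\,d\nu .
\end{equation}

To evaluate the potential, insert $a_X=\phi_n+iB\phi_n-B^2a_X$ in (\ref{V}). The first term gives $\kappa\int\rho_X\sin(kn\cdot y)\,dy$ under the bar, and its average is zero. The third term contributes at most $\frac32\hbar\kappa M(kb)^2d\Phi=\frac32\hbar kb\,d\nu$ in modulus. With $j_0(s)=\sin s/s$, the second term contributes
\begin{equation}\label{second}
-\frac{dG}2\iint\frac{\rho_X(y)\rho_X(z)}r\,h\,dy\,dz,\qquad
h=\big[2j_0(k|z|)-j_0(kr)\big]\cos kr .
\end{equation}
At small $k$, the phase of the absorption amplitude gives twice Newton's potential, and forward scattering takes back one half of that.

Now use $0\le1-j_0(s)\le s^2/6$, $1-\cos s\le s^2/2$, $|z|\le R$ and $r\le2R$. They give $|h-1|\le(\frac23+2)k^2R^2$. We also have $|h-1|\le4$. The geometric mean of these two bounds is less than $4kR$. Since $\iint\rho_X\rho_X/r\le MU$, it follows that
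\begin{equation}\label{pot}
\sup_X|V-V_N|\le\hbar\int\big(2kR+\tfrac32kb\big)\,d\nu .
\end{equation}

By (\ref{diss}) and (\ref{pot}), the generators of $\varrho$ and $\varrho_N$ differ in norm by at most
\[
\int\Big(6kR+3kb+\frac{2k(R+b)^2}b\Big)d\nu\le5\int\frac{k(R+b)^2}b\,d\nu .
\]
Both evolutions are contractions in trace norm. Duhamel's formula then gives the main result: for every $N$, every initial state and every $t\ge0$,
\begin{equation}\label{res2}
\boxed{\;\|\varrho(t)-\varrho_N(t)\|_1\le5\,\frac{GMUt}\hbar\,\Big\langle\frac{k(R+b)^2}b\Big\rangle .\;}
\end{equation}

Take one component with a fixed $\kappa$, and let $k\to0$ with $\Phi=4\pi G/\hbar k\kappa^2$. The right side of (\ref{res2}) tends to zero linearly in $k$, on any finite time interval. This order cannot be improved at fixed $\kappa$. Indeed, a single spherical body has $a_x=e^{ikn\cdot x}a_0$, so its decoherence rate obeys
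\[
\re\Lambda\ge\Phi\sigma\big[1-j_0(k|x-x'|)\big]\simeq\frac{2\pi GMk}{3\hbar\kappa}\,|x-x'|^2 .
\]
The separable states form a closed set in trace norm. Hence, whenever $\varrho_N(t)$ is entangled, $\varrho(t)$ is also entangled for all sufficiently small $k$.

\section{Shot noise of the background}

For one isolated body, $a_x=e^{ikn\cdot x}a_0$ and $f_x=e^{ik(n-n')\cdot x}f_0$. Equation (\ref{master}) then describes a Poisson stream of kicks, in which absorption gives the kicks $\hbar kn$ at the rate $\sigma\,d\Phi$. The momentum variance of a transparent body of mass $m$ thus grows at the rate $m{\cal D}$, where
\begin{equation}\label{D}
{\cal D}=\hbar^2\int k^2\kappa\,d\Phi=\int\frac{4\pi\hbar k}\sigma\,d\mu .
\end{equation}
The second form follows from (\ref{sphere}); in it, $\sigma$ and $d\mu$ may refer to any spherical star. To bound $\cal D$ from below, we need an upper bound on $\sigma$ valid for all wavelengths and all radial absorption profiles.

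Let the star lie within radius $R$, and put $x=kR$. Then
\[
\sigma=\frac\pi{k^2}\,\Sigma,\qquad\Sigma=\sum_{l\ge0}(2l+1)A_l,\qquad A_l=1-|S_l|^2\in[0,1].
\]
Let $u(s)$, with $s=kr$, be the regular reduced radial function. For $s\ge x$ it equals $\chi^*-S_l\chi$, where $\chi=sh_l^{(1)}(s)$ and $\im\chi^*\chi'=1$. It is known \cite{dlmf} that $Y\equiv|\chi|^2$ is a polynomial in $s^{-2}$ with positive coefficients. Its constant term is $1$, and its highest term is $[(2l-1)!!]^2s^{-2l}$.

If $u(x)=0$, then $A_l=0$. Otherwise put $Yu'/u-Y'/2=\alpha-i\beta$ at $s=x$. The usual matching of logarithmic derivatives gives, for $\alpha>0$,
\begin{equation}\label{Al}
A_l=\frac{4\beta}{\alpha^2+(\beta+1)^2}\le\frac2\alpha .
\end{equation}
The absorptive term of (\ref{wave}) is imaginary, so it drops out of the identity
\begin{equation}\label{reu}
|u(x)|^2\re\frac{u'(x)}{u(x)}=\int_0^x\Big[|u'|^2+\Big(\frac{l(l+1)}{s^2}-1\Big)|u|^2\Big]ds .
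\end{equation}
For $l>x$ the right side is non-negative, and (\ref{Al}) gives $A_l\le4/|Y'(x)|$. We use three estimates.

(a) For $s\le l$ we have $Y''=2|\chi'|^2+2[l(l+1)/s^2-1]Y\ge2(l^2/s^2-1)$. Integrating from $x$ to $l$ and using $Y'(l)\le0$, we get $|Y'(x)|\ge2(l-x)^2/x$. So $A_l\le2x/(l-x)^2$ for $l>x$.

(b) Concavity of the logarithm gives $(2l-1)!!\ge(2l/e)^l$. Keeping only the highest term of $Y$, we get $A_l\le(2x/l)(ex/2l)^{2l}\le(2x/l)2^{-l}$ for $l\ge2x$. These $l$ contribute at most $6x$ to $\Sigma$.

(c) Let $l=0$ and $x\le1/2$. Insert $|u(s)|^2\le s\int_0^x|u'|^2$ in (\ref{reu}). Since $Y=1$, this gives $\alpha\ge(1-x^2/2)/x\ge1/2x$. So $A_0\le4x$.

For $x\le1/2$, (b) and (c) give $\Sigma\le10x$. For $1/2<x\le1$, the waves $l=0,1$ contribute at most $4\le8x$, so $\Sigma\le14x$. For $x>1$, use $A_l\le1$ up to $l=x+\sqrt x$, then (a) for $l<2x$, and then (b):
\[
\Sigma\le(x+\sqrt x+1)^2+2x(4x+1)\Big(\frac1x+\frac1{\sqrt x}\Big)+6x\le x^2+10x^{3/2}+24x .
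\]
In all cases $\Sigma\le(x+5\sqrt x)^2$, that is, $\sigma\le\pi R^2(1+5/\sqrt{kR})^2$. Together with (\ref{D}), this gives the third result:
\begin{equation}\label{res3}
\boxed{\;{\cal D}\ge\frac4{R^2}\int\frac{\hbar k\,d\mu}{\big(1+5/\sqrt{kR}\big)^2}.\;}
\end{equation}
At short wavelengths, the right side is four times the surface gravity times the mean momentum of a quantum. Neither the intensity nor the speed of the background enters, and the star may have any opacity.

For rays, the same bound holds much more generally. Let the source have any shape within the ball of radius $R$, and let it absorb, scatter or re-emit in any way. Let any quantum, of momentum $pn$, give a test particle a random kick $q$ with mean $q_0n$, where $q_0\ge0$, and with mean square at least $pq_0$. Absorption followed by isotropic emission of fragments, as in \cite{iv}, satisfies this with $q_0=p$. Elastic scattering satisfies it because $q^2=2p\,q\cdot n$.

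At distance $r$, the source changes the flux only inside the cone subtended by the ball. Every quantum in that cone pushes outwards, so the attraction is greatest when the cone is empty. The integral of $\cos\theta\,d\Omega/4\pi$ over the cone is $R^2/4r^2$. The inward acceleration due to one component therefore obeys
\begin{equation}\label{ray}
r^2\,dg\le\frac{R^2}4\,\kappa q_0\,d\Phi\le\frac{R^2}{4p}\,d{\cal D}.
\end{equation}
Equality holds for a black sphere and pure absorption, so the constant $4$ is sharp in the ray limit.

Let us compare with experiment, using LISA Pathfinder as has been done for collapse models \cite{carl}. Its two test masses, with $m=1.928$ kg, had a differential acceleration noise $S^{1/2}<1.8\cdot10^{-15}$ m\,s$^{-2}$Hz$^{-1/2}$ at a few mHz \cite{lpf}. Independent isotropic kicks on the two masses give the one-sided spectrum $S=4{\cal D}/3m$. Hence
\begin{equation}\label{lpf}
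{\cal D}\le4.7\cdot10^{-30}\ {\rm kg\,m^2\,s^{-3}}.
\end{equation}
For a single wavelength, the Sun ($\mu/R^2=274$ m/s$^2$) already requires $\lambda=2\pi/k>0.15$ m.

A stronger limit comes from PSR J0952$-$0607 \cite{romani}. Its spin period is $1.41$ ms, and its equator must move more slowly than light, so $R<68$ km. Its companion has orbital period $P=6.42$ h and radial velocity amplitude $v=376\pm5$ km/s. For a circular orbit, $\mu\ge v^3P/2\pi>1.8\cdot10^{20}$ m$^3$/s$^2$ at two standard deviations. We treat the companion and the test masses as transparent bodies with the same $\kappa$, which is how screening accounts for universal free fall. We also idealize the pulsar as a sphere; by (\ref{ray}), this is unnecessary for rays.

Let $\eta$ be the share of $\mu$ due to wavelengths below $\lambda=2\pi/k$. The integrand of (\ref{res3}) increases with $k$, so
\begin{equation}
\eta\le\frac{2.9\cdot10^{-7}\ {\rm m}^{-1}}k\Big(1+\frac5{\sqrt{kR}}\Big)^2,\qquad R=68\ {\rm km}.
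\end{equation}
This gives the following limits:
\begin{center}
\begin{tabular}{c|ccccc}
$\lambda$&1 mm&1 m&1 km&100 km&500 km\\\hline
$\eta\le$&$5\cdot10^{-11}$&$5\cdot10^{-8}$&$8\cdot10^{-5}$&$0.06$&$0.95$
\end{tabular}
\end{center}
A background with no wavelengths above $500$ km cannot hold the companion in its orbit.

Long wavelengths do pass this test. For one component, ${\cal D}=4\pi\hbar Gk/\kappa$. The values $\kappa=10^{-26}$ m$^2$/kg and $k=10^{-14}$ m$^{-1}$ give ${\cal D}\approx9\cdot10^{-32}$ kg\,m$^2$s$^{-3}$, well within (\ref{lpf}). This $\kappa$ is also far below the lunar ranging limit on shielding, about $10^{-21}$ m$^2$/kg \cite{llr}.

\section{Conclusion}

The wavelength of the background decides whether screening can imitate Newtonian gravity. The mean force is Newtonian at every wavelength if the source is transparent. Short wavelengths produce a noise which is not observed. Long wavelengths reproduce the Newtonian quantum evolution to any prescribed accuracy.

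The following features and limits of the mechanism should be noted.
\begin{itemize}
\item Screening can entangle. Observing gravitational entanglement, or noise below the threshold of \cite{ktm,fab}, would not by itself exclude it.
\item The traditional remedies do not remove the noise. The bounds (\ref{res3}) and (\ref{ray}) do not involve the speed of the quanta or the fate of their energy. At fixed $G$ and $k$, making matter more transparent increases $\cal D$.
\item Backgrounds with correlated arrivals are not covered. Neither are collisions which take only a small part of a quantum's momentum without deflecting it.
\item The model is non-relativistic. Drag and aberration are absent because collisions are taken to be instantaneous, which in practice requires a speed far above $c$. The energy sink is assumed, and the bending of light is not addressed.
\item Newton's constant fixes only the integral (\ref{G}). It does not determine the Hubble constant, and a $2.7$ K background cannot be the source of gravity by this mechanism.
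\end{itemize}

\end{document}
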